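\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\I}{\mathbf{I}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\DES}{\mathrm{DES}}
\newcommand{\VID}{\mathrm{VID}}
\newcommand{\LMA}{\mathrm{LMA}}
\newcommand{\LMI}{\mathrm{LMI}}
\newcommand{\RMA}{\mathrm{RMA}}
\newcommand{\RMI}{\mathrm{RMI}}
\newcommand{\DIST}{\mathrm{DIST}}
\newcommand{\ASC}{\mathrm{ASC}}
\newcommand{\ZERO}{\mathrm{ZERO}}
\newcommand{\EMA}{\mathrm{EMA}}
\newcommand{\EXPO}{\mathrm{EXPO}}

\begin{document}

\title[The sextuple equidistribution]{A short proof of the Lin--Kim\\ sextuple equidistribution}
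\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lin and Kim proved that six set-valued statistics on $021$-avoiding inversion sequences have the same joint distribution as six statistics on $(2413,4213)$-avoiding permutations. We give a short, self-contained bijective proof. Each family is freely generated from its element of length one by a unary and a binary operation, and the two sextuples obey the same recursion under these operations.
\end{abstract}

\maketitle

\section{Introduction}

An {\em inversion sequence} of length $n$ is an element of
$$
\I_n:=\{(e_1,\ldots,e_n)\in\mathbb{Z}^n: 0\leq e_i\leq i-1\}.
$$
These sequences encode the set $\Sym_n$ of permutations of $[n]:=\{1,\ldots,n\}$ in many ways, and a good encoding translates statistics. For instance, Foata~\cite{fo} showed that the descent set and the number of inverse descents on $\Sym_n$ are jointly distributed like the ascent set and the number of distinct positive entries on $\I_n$. Lin and Kim~\cite{lk} found a version of this result for pattern avoiding objects which involves six set-valued statistics. The purpose of this paper is to prove their theorem by a short induction.

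A word {\em avoids} a pattern $P$ if none of its subsequences is order isomorphic to $P$. We write $\I_n(021)$ and $\Sym_n(2413,4213)$ for the sets of elements of $\I_n$ and $\Sym_n$ that avoid the indicated patterns. Both are counted by the large Schr\"oder numbers; see Corteel, Martinez, Savage and Weselcouch~\cite{cor} and Mansour and Shattuck~\cite{ms} for the first, and Kremer~\cite{kre} for the second. As $e_1=0$, membership of $e\in\I_n$ in $\I_n(021)$ just means that the positive entries of $e$ never decrease.

All our statistics are sets of positions $i\in[n]$. For $\pi\in\Sym_n$ they are
\begin{itemize}
\item $\VID(\pi):=\{i:\pi_j=\pi_i+1\text{ for some }j<i\}$ and $\DES(\pi):=\{i<n:\pi_i>\pi_{i+1}\}$;
\item $\LMA(\pi)$ and $\LMI(\pi)$, the positions of the left-to-right maxima and minima;
\item $\RMA(\pi)$ and $\RMI(\pi)$, the positions of the right-to-left maxima and minima.
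\end{itemize}
For $e\in\I_n(021)$, put $\delta_i(e):=i-\max\{e_1,\ldots,e_i\}$, and call $i$ {\em covered} if $e_i=0$ and $e_h=e_k>0$ for some $h<i<k$. The statistics of $e$ are
\begin{itemize}
\item $\DIST(e):=\{i:e_i>0\text{ and }e_i\neq e_j\text{ for all }j>i\}$;
\item $\ASC(e):=\{i<n:e_i<e_{i+1}\}$;
\item $\ZERO(e):=\{i:e_i=0\}$ and $\EMA(e):=\{i:e_i=i-1\}$;
\item $\RMI(e):=\{i:e_i<e_j\text{ for all }j>i\}$;
\item $\EXPO(e):=\{i:i\text{ is not covered and }\delta_i(e)<\delta_j(e)\text{ for all }j>i\}$.
\end{itemize}
The last of these is the set of {\em exposed} positions of~\cite[Definition~2.1]{lk}, since the height $d_i$ used there equals $\max\{e_1,\ldots,e_i\}$.

\begin{theorem}[Lin and Kim~\cite{lk}]\label{thm:main}
For every $n\geq1$ there is a bijection $\Lambda$ from $\I_n(021)$ to $\Sym_n(2413,4213)$ satisfying, for all $e\in\I_n(021)$,
\begin{multline*}
(\DIST,\ASC,\ZERO,\EMA,\RMI,\EXPO)\,e\\
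=(\VID,\DES,\LMA,\LMI,\RMA,\RMI)\,\Lambda(e).
\end{multline*}
\end{theorem}

The proof in~\cite{lk} labels the steps of a two-colored Dyck path by an algorithm with five procedures. A second such algorithm gives injectivity, and surjectivity comes from the known enumeration of both sides. We know of no other proof of the full statement. The permutation code of Baril and Vajnovszki~\cite{bv} matches the first five pairs of statistics and restricts to a bijection between the two families, but it does not match the sixth pair~\cite{lk2}.

Our starting point is the decomposition of Corteel et al.~\cite[Section~2.2]{cor}, who count $\I_n(021)$ by cutting $e$ at the last position in $\EMA(e)$ and shifting the positive entries after the cut. We cut a permutation at the letter $1$, using the standard devices of block decomposition~\cite{mv} and inflation~\cite{aa}; Bloom~\cite{blo} also uses inflation to build a recursive bijection onto the $2413$-avoiding permutations. The new ingredient is the amount of the shift, which we choose in~\eqref{eq:shift} so that all six pairs of statistics satisfy the same recursion. No lattice paths and no prior enumeration are needed.

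Section~\ref{sec:dec} gives the two decompositions, and Section~\ref{sec:bij} compares the statistics and completes the proof. Section~\ref{sec:app} contains an application, and Section~\ref{sec:fin} two remarks.

\section{Two decompositions}\label{sec:dec}

Let $\cP:=\bigcup_{n\geq1}\Sym_n(2413,4213)$ and $\cI:=\bigcup_{n\geq1}\I_n(021)$.

\subsection{Permutations}

\begin{Def}
For $\alpha\in\Sym_a$ and $\beta\in\Sym_b$, let $\alpha^+:=1\,(\alpha_1+1)\cdots(\alpha_a+1)$ and
$$
\alpha*\beta:=(\alpha_1+\beta_1)\cdots(\alpha_a+\beta_1)\;1\;\beta'_2\cdots\beta'_b,
\qquad
\beta'_j:=\begin{cases}\beta_j+1&\text{if }\beta_j<\beta_1,\\ \beta_j+a&\text{if }\beta_j>\beta_1.\end{cases}
$$
\end{Def}

In words, $\alpha*\beta$ arises from $\beta$ by inflating its first letter to a {\em block} of consecutive values arranged like $\alpha$, and placing a new smallest letter just after the block. For example, $21*231=43152$.

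\begin{lemma}\label{lem:perm}
The set $\cP$ is closed under both operations. Every $\pi\in\cP$ of length at least $2$ has exactly one expression of the form $\alpha^+$ or $\alpha*\beta$ with $\alpha,\beta\in\cP$.
\end{lemma}

\begin{proof}
Let $\alpha,\beta\in\cP$. Both patterns have their smallest letter in third place, so $\alpha^+\in\cP$. None of the prefixes $24$, $241$, $42$, $421$ consists of consecutive values. Hence an occurrence of either pattern in $\alpha*\beta$ lies inside the block or has at most one letter in it. In the first case it gives an occurrence in $\alpha$. In the second it cannot use the letter $1$, which would have to come third, so it gives an occurrence in $\beta$. Thus $\alpha*\beta\in\cP$.

Now let $\pi\in\cP$ have length $n\geq2$, with $\pi_{a+1}=1$. If $a=0$, then $\pi=\alpha^+$ for a unique $\alpha\in\cP$, and $\pi$ is not a product. If $a\geq1$, then the letters to the left of $1$ form an interval of values. Otherwise there would be $x<y<z$ with $x,z$ to the left of $1$ and $y$ to its right, giving a forbidden subsequence $xz1y$ or $zx1y$. So $\pi=\alpha*\beta$, where $\alpha$ and $\beta$ are necessarily the permutations order isomorphic to $\pi_1\cdots\pi_a$ and $\pi_a\pi_{a+2}\cdots\pi_n$. Both lie in $\cP$.
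\end{proof}

\subsection{Inversion sequences}

Call $g\in\cI$ {\em low} if $\EMA(g)=\{1\}$, that is, if $g_j\leq j-2$ for all $j\geq2$.

\begin{Def}
For $f\in\I_a(021)$ and $g\in\I_b(021)$, let $f^+:=(0,f_1,\ldots,f_a)$ and
$$
f*g:=(f_1,\ldots,f_a,\,a,\,g'_2,\ldots,g'_b),
$$
where $g'_j:=0$ if $g_j=0$ and $g'_j:=g_j+r$ if $g_j>0$. The shift $r$, which may be negative, is
\begin{equation}\label{eq:shift}
r:=\begin{cases}a&\text{if $g$ is low},\\ a-\min\{g_j:g_j>0\}&\text{otherwise}.\end{cases}
\end{equation}
\end{Def}

For example, $(0,1)*(0,0,1)=(0,1,2,0,3)$ and $(0,1)*(0,0,2)=(0,1,2,0,2)$. The point of~\eqref{eq:shift} is that
\begin{equation}\label{eq:key}
\text{the value $a$ occurs only once in $f*g$ if and only if $g$ is low.}
\end{equation}

\begin{lemma}\label{lem:seq}
The set $\cI$ is closed under both operations, and $\max\EMA(f*g)=a+1$ when $f$ has length $a$. Every $e\in\cI$ of length at least $2$ has exactly one expression of the form $f^+$ or $f*g$ with $f,g\in\cI$.
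\end{lemma}

\begin{proof}
The map $f\mapsto f^+$ is a bijection from $\cI$ onto the low sequences of length at least $2$. For $a,b\geq1$, the sequences $e\in\I_{a+b}(021)$ with $\max\EMA(e)=a+1$ are exactly the sequences $(f_1,\ldots,f_a,a,t_2,\ldots,t_b)$ in which $f\in\I_a(021)$ and the nonzero $t_j$ are weakly increasing and satisfy
\begin{equation}\label{eq:tail}
a\leq t_j\leq a+j-2.
\end{equation}
Call such a word $(t_2,\ldots,t_b)$ a {\em tail}. We must show that $g\mapsto(g'_2,\ldots,g'_b)$ is a bijection from $\I_b(021)$ onto the tails.

Shifting by $a$ matches the low $g$ with the tails not containing $a$. If $g$ is not low, then $r\leq a-1$ and its image is a tail containing $a$. Conversely, take a tail containing $a$. A preimage must have $g_j\leq j-1$ for all $j\geq2$, with equality at least once, and this forces
$$
r=\max\{t_j-j+1:t_j>0\}.
$$
By~\eqref{eq:tail} this number is at most $a-1$. So the positive $t_j$ stay positive when it is subtracted, and the least of them becomes $a-r$. The resulting sequence $g$, with $g_1=0$, is therefore indeed a preimage.
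\end{proof}

\section{The bijection $\Lambda$}\label{sec:bij}

Define $\Lambda:\cI\to\cP$ by
\begin{equation}\label{eq:def}
\Lambda((0)):=1,\qquad \Lambda(f^+):=\Lambda(f)^+,\qquad \Lambda(f*g):=\Lambda(f)*\Lambda(g).
\end{equation}
By Lemmas~\ref{lem:perm} and~\ref{lem:seq}, this is a well-defined, length-preserving bijection, whose inverse is given by the same recursion.

Write $(T_1,\ldots,T_6)$ for either of the two sextuples in Theorem~\ref{thm:main}.

\begin{lemma}\label{lem:stat}
Let $u$ and $v$, of lengths $a$ and $b$, be both in $\cI$ or both in $\cP$. Put
$$
U_k:=T_k(u),\qquad U_k^+:=\{i+1:i\in U_k\},\qquad V_k:=\{a+j:j\in T_k(v),\ j\geq2\}.
$$
In either family, the statistics of $u^+$ and $u*v$ are as follows.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\upshape
\begin{tabular}{c|ll|l|l}
$k$&on $\cI$&on $\cP$&$T_k(u^+)$&$T_k(u*v)$\\ \hline
$1$&$\DIST$&$\VID$&$U_1^+$&$U_1\cup V_1$, together with $a+1$ if $T_4(v)=\{1\}$\\
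$2$&$\ASC$&$\DES$&$U_2^+$&$U_2\cup\{a\}\cup V_2$\\
$3$&$\ZERO$&$\LMA$&$\{1\}\cup U_3^+$&$U_3\cup V_3$\\
$4$&$\EMA$&$\LMI$&$\{1\}$&$U_4\cup\{a+1\}$\\
$5$&$\RMI$&$\RMA$&$U_5^+$&$V_5\cup\{a+b\}$, together with $U_5$ if $T_3(v)=\{1\}$\\
$6$&$\EXPO$&$\RMI$&$\{1\}\cup U_6^+$&$\{a+1\}\cup V_6$
\end{tabular}
\end{center}
\end{lemma}

\begin{proof}
In both families $T_4(u^+)=\{1\}$, and position $1$ of $u^+$ belongs to $T_3$, $T_4$ and $T_6$ only. For $k\neq4$, the old positions move one place to the right and keep their status in $T_k$. (For $\EXPO$, each old value of $\delta$ rises by $1$ and covering is unaffected.) It remains to treat the products. Throughout, $2\leq j\leq b$.

\smallskip
{\em Permutations.} Let $\pi=\alpha*\beta$. Its block is ordered like $\alpha$, and $\pi_{a+1}=1$. Any one letter of the block, followed by $\pi_{a+2}\cdots\pi_{a+b}$, is ordered like $\beta$. Rows 2, 3, 4 and 6 are immediate from this.

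For row 5, the block lies above all later letters if $\beta_1=b$, that is, if $\LMA(\beta)=\{1\}$; otherwise some later letter lies above the whole block. The letter $1$ is a right-to-left maximum only when $b=1$.

For row 1, a position in the block is in $\VID(\pi)$ exactly when it is in $\VID(\alpha)$. The letter $2$ precedes $1$ exactly when $\beta_1=1$, that is, when $\LMI(\beta)=\{1\}$. If $\beta_j+1=\beta_m$, then $\pi_{a+j}+1$ is $\pi_{a+m}$ for $m\geq2$ and lies in the block for $m=1$; and if $\beta_j=b$, then $\pi_{a+j}=a+b$. So $a+j\in\VID(\pi)$ exactly when $j\in\VID(\beta)$.

\smallskip
{\em Inversion sequences.} Let $e=f*g$. Its tail is order isomorphic to $(g_2,\ldots,g_b)$, with zeros in the same places. The entries of $f$ are less than $e_{a+1}=a$, and the positive entries of the tail are at least $a$. Also $e_{a+2}\leq a$ if $b\geq2$, by~\eqref{eq:tail}. These facts give rows 2 and 3, and with~\eqref{eq:key} they give row 1. Row 4 holds because $\max\EMA(e)=a+1$.

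For row 5, all later entries exceed those of $f$ if $\ZERO(g)=\{1\}$; otherwise a zero in the tail keeps every $i\leq a$ out of $\RMI(e)$. Position $a+1$ is in $\RMI(e)$ only when $b=1$.

For row 6, note that in any sequence $\delta_i\geq1$, with equality exactly when $i\in\EMA$, and that such an $i$ is never covered. Hence the first exposed position is always $\max\EMA$, which for $e$ is $a+1$. To see that $a+j\in\EXPO(e)$ exactly when $j\in\EXPO(g)$, we distinguish two cases.
\begin{itemize}
\item Suppose that $g$ is not low and $g_1=\cdots=g_j=0$. Then $a+j$ is covered in $e$ by two copies of $a$, while $j<\max\EMA(g)$. So neither position is exposed.
\item Otherwise, for all $m\geq j$ we have $\max\{e_1,\ldots,e_{a+m}\}=r+\max\{g_1,\ldots,g_m\}$, so that $\delta_{a+m}(e)-\delta_m(g)$ is the constant $a-r$. Moreover, $a+j$ is covered in $e$ exactly when $j$ is covered in $g$. Indeed, the only positive value among $e_1,\ldots,e_{a+1}$ that can recur in the tail is $a$. If it does, then $g$ is not low, so $a$ already occurs among $e_{a+2},\ldots,e_{a+j}$.\qedhere
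\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In length $1$ both sextuples are $(\emptyset,\emptyset,\{1\},\{1\},\{1\},\{1\})$. By Lemma~\ref{lem:stat}, the sextuples of $u^+$ and $u*v$ are computed from the lengths and sextuples of $u$ and $v$ by the same rule in both families. By induction on the length, the bijection~\eqref{eq:def} preserves the sextuple.
\end{proof}

\begin{example}\label{ex}
The running example of~\cite{lk} is $e=(0,1,0,0,1,3,0,7,0,0,7,10)$. It factors as
$$
e=(0,1,0,0,1,3,0)*(0,0,0,1,4)
=\Bigl((0)*\bigl((0,0,0,2)*(0,0)\bigr)\Bigr)*\bigl((0,0,0,1)*(0)\bigr).
$$
Since $(0,0,0,2)\mapsto1342$ and $(0,0,0,1)\mapsto1243$, we get
$$
\Lambda(e)=\bigl(1*(1342*12)\bigr)*(1243*1)=3156427*23541
=5\;3\;7\;8\;6\;4\;9\;1\;10\;12\;11\;2.
$$
The common sextuple of $e$ and $\Lambda(e)$ is
$$
\bigl(\{5,6,11,12\},\{1,4,5,7,10,11\},\{1,3,4,7,9,10\},\{1,2,8\},\{10,11,12\},\{8,12\}\bigr).
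$$
\end{example}

\section{An application}\label{sec:app}

The first two rows of Lemma~\ref{lem:stat} also yield the double Eulerian distribution on $\cP$, which was computed in~\cite[Section~4.1]{lk} from two-colored Dyck paths. Give a permutation $\pi$ of length $n$ the weight $s^{|\VID(\pi)|}t^{|\DES(\pi)|}z^n$.

\begin{theorem}[Lin and Kim~\cite{lk}]
The total weight $S$ of $\cP$ satisfies
$$
S=z+z(1+st)S+tz(2s-1)S^2+t\bigl(1+(s-1)z\bigr)S^3.
$$
\end{theorem}

\begin{proof}
The members of $\cP$ that begin with $1$ have total weight $A:=z(1+S)$. Let $D$ be the total weight of those that begin with a descent. The weight of $\alpha*\beta$ is the product of the weights of $\alpha$ and $\beta$ times a factor, which is $st$ if $\beta_1=1$, is $1$ if $\beta$ begins with a descent, and is $t$ otherwise. Also $\alpha*\beta$ begins with a descent exactly when $\alpha$ does or $\alpha=1$. Therefore
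$$
S=A+SW,\qquad D=(z+D)W,\qquad\text{where }W:=stA+D+t(S-A-D).
$$
The first two equations give $W=(S-A)/S$ and $D=(S-A)/(1+S)$. The third then becomes $(S-A)(1+tS)=tS(1+S)\bigl(S+(s-1)A\bigr)$, which expands to the stated equation.
\end{proof}

\section{Final remarks}\label{sec:fin}

The decomposition in~\cite{cor} amounts to taking $r=a-1$ for every $g$. That suffices for counting, but not for Theorem~\ref{thm:main}. With that shift, \eqref{eq:def} would send $(0,1,0,1)$, which has $\DIST=\{4\}$, to $1*132=2143$, which has $\VID=\{2,4\}$. Property~\eqref{eq:key} is what removes this discrepancy.

The map $\Lambda$ is not the bijection $\Psi$ of Lin and Kim: their algorithm sends the sequence of Example~\ref{ex} to $5\;3\;6\;8\;7\;4\;9\;1\;11\;12\;10\;2$, a different permutation with the same six statistics.

\end{document}
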